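\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cat}{{}^\frown}

\title{Numerical index 1 is not separably determined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Banach space with numerical index 1 in which every
separable subspace containing a fixed one has the smallest possible
numerical index. This answers a question of Kadets, Mart\'in, Mer\'i
and P\'erez for real and for complex scalars. The passage from
separable subspaces to the whole space fails as well, and no bound on
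the density of the subspaces suffices to recognize numerical index 1.
\end{abstract}

\section{Introduction}
Throughout, $\K$ is $\mathbb{R}$ or $\mathbb{C}$,
$\T=\{\theta\in\K:|\theta|=1\}$, and subspaces are closed. For a
Banach space $X$ over $\K$ we write $B_X$, $S_X$, $X^*$ and
$\mathcal{L}(X)$ for its unit ball, unit sphere, dual and algebra of
bounded operators. An operator $T\in\mathcal{L}(X)$ has
{\bf numerical radius}
\[ v(T)=\sup\{|x^*(Tx)| : x\in S_X,\ x^*\in S_{X^*},\ x^*(x)=1\}, \]
and the {\bf numerical index} $n(X)$ is the infimum of $v(T)$ over the
operators of norm one. The least possible value of the index is
$n_\K$, where $n_{\mathbb{R}}=0$ and $n_{\mathbb{C}}=1/e$, and it is
attained in dimension two \cite{DMPW,G}. We shall use Lumer's formula
\cite[\S9]{BD}
\begin{equation}\label{lumer}
v(T)=\max_{\theta\in\T}\ \lim_{\tau\downarrow0}
\frac{\|\Id+\tau\theta T\|-1}{\tau}.
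\end{equation}

An operator $G:X\to Y$ is a {\bf spear} if
$\max_{\theta\in\T}\|G+\theta T\|=1+\|T\|$ for every bounded
$T:X\to Y$. The identity of $X$ is a spear exactly when $n(X)=1$
\cite{DMPW}. If the identity satisfies this equation for all $T$ of
rank one, $X$ has the {\bf alternative Daugavet property} \cite{MO}.
The space $X$ is {\bf lush} \cite{BKMW} if for $x,y\in S_X$ and
$\epsilon>0$ there is $x^*\in S_{X^*}$ such that the slice
$\{z\in B_X:{\rm Re}\,x^*(z)>1-\epsilon\}$ contains $y$ and its
absolutely convex hull is at distance less than $\epsilon$ from $x$.
Lushness implies numerical index 1, which implies the alternative
Daugavet property. Neither implication can be reversed \cite{KMMS,MO},
but the three properties agree for spaces with the Radon-Nikod\'ym
property and for spaces not containing $\ell_1$ \cite{AKMMS}.

\begin{definition}
A property of Banach spaces is {\bf separably determined} if a space
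$X$ has it exactly when every separable subspace of $X$ is contained
in a separable subspace of $X$ which has it.
\end{definition}

Lushness is separably determined \cite{BKMM}, and so is the
alternative Daugavet property \cite{KMMP}. This is what makes the
separable methods of \cite{AKMMS} applicable to arbitrary spaces.
Kadets, Mart\'in, Mer\'i and P\'erez left open whether numerical index
1 is separably determined \cite[\S1.3]{KMMP}, and whether being a spear
operator is \cite[\S1.1]{KMMP}. By the results just quoted, the answer
to the first question is positive for spaces with the Radon-Nikod\'ym
property and for spaces not containing $\ell_1$.

We show that both answers are negative in general. There is a space of
density $\aleph_1$ with numerical index 1 in which all sufficiently
large separable subspaces have index $n_\K$ (Theorem~\ref{down}). There
is also a space of index $n_\K$ in which every separable subspace lies
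in a separable subspace of index 1 (Theorem~\ref{up}). One might still
hope to recognize numerical index 1 from small subspaces by some other
rule. To exclude this we use the following back-and-forth relation.

\begin{definition}\label{equiv}
Let $\kappa$ be an infinite cardinal. Banach spaces $X$ and $Y$ are
{\bf $\kappa$-equivalent} if there is a nonempty family $\mathcal{H}$
of triples $(P,Q,H)$, where $P$ and $Q$ are norm-one projections on
$X$ and $Y$ and $H:PX\to QY$ is a surjective linear isometry, with the
following property. Given $(P,Q,H)\in\mathcal{H}$ and at most $\kappa$
elements of $X$, $Y$, $X^*$ and $Y^*$, there is
$(P_1,Q_1,H_1)\in\mathcal{H}$ such that
\begin{enumerate}
\item the given elements are fixed by $P_1$, $Q_1$, $P_1^*$ and
$Q_1^*$, respectively;
\item $PP_1=P_1P=P$ and $QQ_1=Q_1Q=Q$;
\item $H_1$ extends $H$, and $H_1P=QH_1$ on $P_1X$.
\end{enumerate}
\end{definition}

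Notice that $\kappa$-equivalent spaces have, up to isometry, the same
subspaces of density at most $\kappa$. We prove that for every $\kappa$
there are $\kappa$-equivalent spaces with indices $1$ and $n_\K$
(Theorem~\ref{pair}). All results hold for both scalar fields and use
no additional set-theoretic axioms.

Several ingredients have earlier sources. Point masses of the kernel of
an operator on a function space are a standard tool for the Daugavet
equation (see \cite{WW}). Modifying a vector-valued function near one
point is the method of \cite{MP}, and the disjointness argument in
Proposition~\ref{diagonal} is of the type used by Rosenthal \cite{R}.
The device of placing a constraint at the limit of a sequence of free
coordinates comes from \cite[Example~3.1]{BKMW}. Almost disjoint
families and ladder systems are classical sources of uncomplemented
subspaces \cite{JL,P,Wh}, and the proof of Theorem~\ref{pair} follows
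the pattern of the construction of almost free groups \cite{EM}. The
new point is a space which has numerical index 1 because a certain
subspace of $\ell_\infty(I)$ is not complemented in another one
(Proposition~\ref{main}).

\section{Main results}

Fix a two-dimensional space $E$ with $n(E)=n_\K$ and an operator
$R\in\mathcal{L}(E)$ with $\|R\|=1$ and $v(R)=n_\K$. Fix pairwise
linearly independent vectors $u_0,u_1,u_2\in S_E$ and functionals
$u_j^*\in S_{E^*}$ with $u_j^*(u_j)=0$. Extend both sequences to all
$j\in\N=\{0,1,\dots\}$ with period 3. An operator on $E$ having
$u_0,u_1,u_2$ as eigenvectors is a multiple of the identity.

Let $I$ be an infinite discrete set. The product $\Omega=I^{\N}$ is
completely metrizable. Let $\Sigma$ be the set of finite sequences in
$I$. We write $|s|$ for the length of $s\in\Sigma$, $s\cat i$ for $s$
followed by $i$, and $s\succeq t$ if $s$ extends $t$. The first $m$
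terms of $\sigma\in\Omega$ form the sequence $\sigma|m$. The cylinders
$[s]=\{\sigma\in\Omega:\sigma\text{ extends }s\}$ are clopen and form a
base of $\Omega$. For $z\in\ell_\infty(I)$ and $s\in\Sigma$ define a
continuous function $z^s$ on $\Omega$ by
\[ z^s=z(i)\ \text{ on }[s\cat i]\quad(i\in I),\qquad
   z^s=0\ \text{ outside }[s]. \]
Notice that
\begin{equation}\label{other}
\text{if $r\ne s$, then $z^r$ is constant on $[s]$ or vanishes outside
a single $[s\cat i]$.}
\end{equation}

Given a set $\Lambda$, possibly empty, put
$V=C_b(\Omega,E)\oplus_\infty\ell_\infty(\Lambda)$. We regard the
elements of $V$ as functions on the disjoint union $\Omega\cup\Lambda$.
A function defined on only one of the two parts is extended by zero. A
subspace $X$ of $V$ is called {\bf full} if it contains $\one_{[s]}u$
and $\one_{\{\lambda\}}$ for all $s\in\Sigma$, $u\in E$ and
$\lambda\in\Lambda$. If $X$ is full, $T\in\mathcal{L}(X)$ and
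$\sigma\in\Omega$, define $T_\sigma\in\mathcal{L}(E)$ by
\[ T_\sigma u=\lim_m T(\one_{[\sigma|m]}u)(\sigma). \]
The limit exists. Indeed, the functions
$f_m=(\one_{[\sigma|m]}-\one_{[\sigma|m+1]})u$ have disjoint supports,
so $\sum_m|u^*(Tf_m(\sigma))|\le\|T\|\|u\|$ for every $u^*\in S_{E^*}$.

\begin{proposition}\label{local}
Let $X$ be full and $T\in\mathcal{L}(X)$. If $T_\sigma$ is a multiple
of the identity for all $\sigma$ in a dense subset of $\Omega$, then
$v(T)=\|T\|$.
\end{proposition}
\begin{proof}
Fix $x\in B_X$. We show that $\|Tx\|\le v(T)$. We use twice that an
affine function on $\K$ whose modulus is at most $v(T)$ on $\T$
satisfies the same bound on $\{|\zeta|\le1\}$.

Let $\lambda\in\Lambda$ and
$x_\zeta=x+(\zeta-x(\lambda))\one_{\{\lambda\}}$. If $\zeta\in\T$, then
$\|x_\zeta\|=1$ and $x_\zeta(\lambda)=\zeta$, so
$|Tx_\zeta(\lambda)|\le v(T)$. The same bound holds for
$\zeta=x(\lambda)$, that is, $|Tx(\lambda)|\le v(T)$.

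Next suppose that $T_\sigma=c\,\Id$. Let $u^*\in S_{E^*}$ and choose
$u\in S_E$ with $u^*(u)=1$. For $\zeta\in\T$ put
\[ x_m=x+\one_{[\sigma|m]}\bigl(\zeta u-x(\sigma)\bigr),\qquad
   x^*(y)=\bar\zeta\,u^*(y(\sigma)). \]
Then $\|x^*\|=x^*(x_m)=1$, and $\|x_m\|\to1$ because $x$ is continuous
at $\sigma$. Moreover, $x^*(Tx_m)$ converges to
\[ a=\bar\zeta\Bigl(u^*(Tx(\sigma))+c\bigl(\zeta-u^*(x(\sigma))\bigr)\Bigr). \]
Choose $\theta\in\T$ with $\theta a=|a|$. For $\tau>0$,
\[ 1+\tau|a|=\lim_m|x^*(x_m+\tau\theta Tx_m)|\le\|\Id+\tau\theta T\|, \]
so $|a|\le v(T)$ by \eqref{lumer}. Thus
$|u^*(Tx(\sigma))+c(\zeta-u^*(x(\sigma)))|\le v(T)$ for $\zeta\in\T$,
and hence for $\zeta=u^*(x(\sigma))$. Since $u^*$ is arbitrary,
$\|Tx(\sigma)\|\le v(T)$. This holds on a dense subset of $\Omega$, and
by continuity on all of $\Omega$.
\end{proof}

Consequently, an operator with $v(T)<\|T\|$ has to move one of the
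three directions $u_j$ on a large set. The next result finds a node at
which it does so in a nearly diagonal way.

\begin{proposition}\label{diagonal}
Let $X$ be full and let $T\in\mathcal{L}(X)$ satisfy $v(T)<\|T\|$. Then
there are $s\in\Sigma$ and $c>0$ such that, with $u=u_{|s|}$ and
$u^*=u^*_{|s|}$, the following hold for all $i\in I$ and
$\sigma\in[s\cat i]$.
\begin{enumerate}
\item[(a)] $|u^*(T(\one_{[s\cat i]}u)(\sigma))|\ge c$.
\item[(b)] $|u^*(Tf(\sigma))|\le\frac c4\|f\|$ for every $f\in X$ which
vanishes outside $[s]\setminus[s\cat i]$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition~\ref{local} there is a nonempty open set on which
$T_\sigma$ is never a multiple of the identity. At each of its points,
$u_j^*(T_\sigma u_j)\ne0$ for some $j\in\{0,1,2\}$. So this open set is
covered by the sets
\[ C_{j,m}=\bigl\{\sigma:\ |u_j^*(T(\one_{[\sigma|k]}u_j)(\sigma))|\ge1/m
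   \text{ for all }k\ge m\bigr\},\qquad m\ge1. \]
They are closed, because the expression inside the modulus is
continuous on each cylinder of length $k$. By the Baire theorem some
$C_{j,m}$ contains a cylinder $[t_0]$, and we may assume $|t_0|\ge m$.
Put $c=1/m$. Then (a) holds for every $s\succeq t_0$ with
$|s|\equiv j\pmod3$.

Suppose that (b) fails for every such $s$. Given $t_{k-1}\succeq t_0$,
take $s\succeq t_{k-1}$ with $|s|\equiv j\pmod 3$. There are $i\in I$,
$\sigma\in[s\cat i]$ and $f_k\in S_X$ vanishing outside
$[s]\setminus[s\cat i]$ with $|u_j^*(Tf_k(\sigma))|>c/4$. By continuity
this inequality holds on a cylinder $[t_k]$ with $t_k\succeq s\cat i$.
Since $f_k$ vanishes outside $[t_{k-1}]\setminus[t_k]$, the functions
$f_1,f_2,\dots$ so obtained have disjoint supports. For
$\sigma\in[t_N]$ we get
\[ \frac{Nc}4\le\sum_{k=1}^N|u_j^*(Tf_k(\sigma))|\le\|T\|, \]
which is impossible for large $N$.
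\end{proof}

We begin with the passage from separable subspaces to the whole space.
Suppose that $T\in\mathcal{L}(X)$ satisfies $v(T)<\|T\|$, and choose
$x\in S_X$ with $\|Tx\|>v(T)$. By the Hahn-Banach theorem, every
$T$-invariant subspace containing $x$ has index less than 1. The
following theorem shows that the separable subspaces of index 1 can
avoid all of these and still be cofinal. Recall from \cite{MP} that
$n(C(K,X))=n(X)$ for every nonempty compact Hausdorff space $K$.

\begin{theorem}\label{up}
The space $X=C(\{0,1\}^{\omega_1},E)$ has numerical index $n_\K$, and
every separable subspace of $X$ is contained in a separable subspace of
$X$ with numerical index 1.
\end{theorem}
\begin{proof}
The first assertion follows from \cite{MP}. For the second, take $I=\N$
and $\Lambda=\emptyset$, and let $z$ be the indicator function of the
even numbers. Let $F$ be the closed span of the functions $\one_{[s]}u$
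and $z^su_{|s|}$, where $s\in\Sigma$ and $u\in E$. It is separable and
full. We claim that $n(F)=1$.

Otherwise, take $T\in\mathcal{L}(F)$ with $v(T)<\|T\|$, and let
$s,c,u,u^*$ be given by Proposition~\ref{diagonal}. Choose
$\sigma_i\in[s\cat i]$ for $i\in\N$. For every $f\in F$ the sequence
$(u^*(f(\sigma_i)))_i$ converges. For the spanning functions this
follows from \eqref{other} and $u^*(u)=0$, and it passes to uniform
limits. Consider $f=T(z^su)$. If $i$ is odd, then $z^su$ vanishes on
$[s\cat i]$, so $|u^*(f(\sigma_i))|\le c/4$ by (b). If $i$ is even,
apply (b) to $z^su-\one_{[s\cat i]}u$ and use (a) to get
$|u^*(f(\sigma_i))|\ge3c/4$. This contradicts convergence and proves
the claim.

Let $(f_k)$ be dense in $F$, and let $K$ be the closure of
$\{(f_k(\sigma))_k:\sigma\in\Omega\}$ in $E^{\N}$. It is compact and
metrizable. Sending $f_k$ to the $k$-th coordinate function defines a
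linear isometry of $F$ into $C(K,E)$ which fixes the constant
functions. As $K$ is a continuous image of the Cantor set, we may regard
$F$ as a subspace of $C(\{0,1\}^{\N},E)$ containing the constants.

A separable subspace $Y$ of $X$ consists of functions depending only on
the coordinates in some countable set $A\subset\omega_1$. Choose a
countably infinite set $A'\subset\omega_1\setminus A$ and place $F$ in
$C(\{0,1\}^{A'},E)$. Then
\[ Y\subset C(\{0,1\}^A,E)\subset C(\{0,1\}^A,F)\subset
   C(\{0,1\}^{A\cup A'},E)\subset X. \]
The space $C(\{0,1\}^A,F)$ is separable and has index $n(F)=1$.
\end{proof}

Now we turn to the main construction. Let $\kappa$ be an infinite
regular cardinal, and call a set {\bf small} if its cardinality is less
than $\kappa$. For Theorem~\ref{down} only $\kappa=\aleph_0$ is needed,
and then small means finite. Let
$\mathcal{A}=(L_\gamma)_{\gamma\in\Gamma}$ be a nonempty
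{\bf almost disjoint family} in $I$. This means that each
$L_\gamma\subset I$ has cardinality $\kappa$ and that
$L_\gamma\cap L_\delta$ is small for $\gamma\ne\delta$. A set
$\Gamma'\subset\Gamma$ is {\bf free} if there are pairwise disjoint
sets $M_\gamma\subset I$, $\gamma\in\Gamma'$, such that each symmetric
difference $M_\gamma\triangle L_\gamma$ is small.

Let $Z_0$ be the closure in $\ell_\infty(I)$ of the functions with
small support. It is an ideal containing $c_0(I)$, and
$\dist(\one,Z_0)=1$. Let $Z$ be the closed span of $Z_0$ and the
functions $\one_{L_\gamma}$. For finite sums we have
\begin{equation}\label{distance}
\dist\Bigl(\sum_\gamma a_\gamma\one_{L_\gamma},Z_0\Bigr)=\max_\gamma|a_\gamma|,
\end{equation}
because the sets involved are not small and are disjoint outside a
small set. So there is a norm-one operator $q:Z\to c_0(\Gamma)$ which
vanishes on $Z_0$ and maps $\one_{L_\gamma}$ to $\one_{\{\gamma\}}$.

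\begin{proposition}\label{families}
Let $\mathcal{A}$ be an almost disjoint family.
\begin{enumerate}
\item[(a)] Every $\Gamma'\subset\Gamma$ of cardinality at most $\kappa$
is free. If $\Gamma'$ and $N\subset I$ both have cardinality $\kappa$
and $L_\gamma\setminus N$ is small for all $\gamma\in\Gamma'$, then the
sets $M_\gamma$ can be chosen to form a partition of $N$.
\item[(b)] Suppose that in every choice of points $i_\gamma\in L_\gamma$,
$\gamma\in\Gamma$, some point is chosen infinitely often. Then $Z_0$ is
not complemented in $Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Enumerate the sets $L_\gamma$, $\gamma\in\Gamma'$, as $(L_\xi)$,
without repetitions and in order type at most $\kappa$. Put
$M_\xi=L_\xi\setminus\bigcup_{\eta<\xi}L_\eta$. For the second
assertion write $N=\{i_\xi:\xi<\kappa\}$ and put instead
\[ M_\xi=\bigl((L_\xi\cap N)\cup\{i_\xi\}\bigr)\setminus
   \bigcup_{\eta<\xi}M_\eta. \]
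In both cases $M_\xi\triangle L_\xi$ is covered by fewer than $\kappa$
small sets, so it is small by regularity.

(b) Suppose that $P$ is a bounded projection of $Z$ onto $Z_0$, and put
$y_\gamma=(\Id-P)\one_{L_\gamma}$. The set on which
$|P\one_{L_\gamma}|\ge1/2$ is small. Hence there is
$i_\gamma\in L_\gamma$ with ${\rm Re}\,y_\gamma(i_\gamma)>1/2$. For
each $m$ there are distinct $\gamma_1,\dots,\gamma_m$ for which the
same point is chosen. By \eqref{distance},
\[ \frac m2\le\Bigl\|(\Id-P)\sum_{k=1}^m\one_{L_{\gamma_k}}\Bigr\|
   \le\|\Id-P\|, \]
a contradiction for large $m$.
\end{proof}

Take $\Lambda=\N\times\Sigma\times\Gamma$. For $s\in\Sigma$ define a
bounded operator $J_s:Z\to V$ by
\[ J_sz=z^su_{|s|}\ \text{ on }\Omega,\qquad
   J_sz(n,r,\gamma)=
   \begin{cases}2^{|s|}\,qz(\gamma)&\text{if }r=s,\\ 0&\text{if }r\ne s.\end{cases} \]
Thus the part on $\Lambda$ records, greatly magnified, the class of $z$
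modulo $Z_0$, and nothing else about $z$. We call the following
elements of $V$ {\bf generators}:
\begin{enumerate}
\item[(G1)] the constant functions $u$ on $\Omega$ and the functions
$z^su$, where $u\in E$, $z\in Z_0$ and $s\in\Sigma$;
\item[(G2)] the functions $\one_{\{\lambda\}}$, where $\lambda\in\Lambda$;
\item[(G3)] the functions $J_s\one_{L_\gamma}$, where $s\in\Sigma$ and
$\gamma\in\Gamma$.
\end{enumerate}
Let $W$ be the closed span of the generators (G1). For
$\Gamma'\subset\Gamma$, let $X(\Gamma')$ be the closed span of (G1),
(G2) and those generators (G3) with $\gamma\in\Gamma'$. Put
$X_{\mathcal{A}}=X(\Gamma)$. Notice that $W$ contains every
$\one_{[s]}u$, so $X_{\mathcal{A}}$ is full. Notice also that
$J_sz=z^su_{|s|}\in W$ for $z\in Z_0$, so
$J_s(Z)\subset X_{\mathcal{A}}$.

\begin{proposition}\label{main}
Let $\mathcal{A}$ be an almost disjoint family.
\begin{enumerate}
\item[(a)] If $Z_0$ is not complemented in $Z$, then
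$n(X_{\mathcal{A}})=1$.
\item[(b)] If $\Gamma'$ is free, then $n(Y)=n_\K$ for every subspace
$Y$ with $W\subset Y\subset X(\Gamma')$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Suppose that $T\in\mathcal{L}(X_{\mathcal{A}})$ satisfies
$v(T)<\|T\|$. We construct a projection of $Z$ onto $Z_0$. Let
$s,c,u,u^*$ be given by Proposition~\ref{diagonal}, choose
$\sigma_i\in[s\cat i]$ for $i\in I$, and define
\[ A:X_{\mathcal{A}}\to\ell_\infty(I),\qquad Ax=(u^*(x(\sigma_i)))_{i\in I}. \]
The operator $A$ maps every generator into the closed subspace
$Z_0\oplus\K\one$. For the constants and for (G2) this is clear, and for
generators attached to a node $r\ne s$ it follows from \eqref{other}.
At the node $s$, the operator $A$ maps $z^su'$ to $u^*(u')z$, and it
maps $J_s\one_{L_\gamma}$ to zero because $u^*(u)=0$. Hence $A$ takes
all its values in $Z_0\oplus\K\one$, and we can write
\[ ATJ_sz=Uz+\ell(z)\one\qquad(z\in Z), \]
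where $U:Z\to Z_0$ is bounded and linear and
$|\ell(z)|=\dist(ATJ_sz,Z_0)$.

Put $d(i)=u^*(T(\one_{[s\cat i]}u)(\sigma_i))$. By
Proposition~\ref{diagonal}(a), $c\le|d(i)|\le\|T\|$. Let $z\in Z_0$.
For each $i$, the function $J_sz-z(i)\one_{[s\cat i]}u$ has norm at
most $\|z\|$ and vanishes outside $[s]\setminus[s\cat i]$. So
Proposition~\ref{diagonal}(b) gives
\[ \|ATJ_sz-dz\|\le\frac c4\|z\|. \]
Since $dz\in Z_0$, it follows that $|\ell(z)|\le\frac c4\|z\|$, and
therefore $\|Uz-dz\|\le\frac c2\|z\|$. The operator $U_1z=d^{-1}Uz$
maps $Z$ into the ideal $Z_0$ and satisfies
$\|U_1z-z\|\le\frac12\|z\|$ on $Z_0$. Thus $U_1|_{Z_0}$ is an
automorphism of $Z_0$, and $(U_1|_{Z_0})^{-1}U_1$ is a bounded
projection of $Z$ onto $Z_0$.

(b) Let $(M_\gamma)_{\gamma\in\Gamma'}$ witness that $\Gamma'$ is free.
For $x\in X_{\mathcal{A}}$ the limit
$x_\infty(s,\gamma)=\lim_nx(n,s,\gamma)$ exists, since it exists for
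the generators, and $|x_\infty(s,\gamma)|\le\|x\|$. Fix $t\in\Sigma$,
and for $x\in X(\Gamma')$ define a function on $\Omega$ by
\[ Dx=\one_{[t]}x-\sum_{s\succeq t}2^{-|s|}\sum_{\gamma\in\Gamma'}
   x_\infty(s,\gamma)\,(\one_{M_\gamma})^s\,u_{|s|}. \]
At a given point of $\Omega$, at most one term of each length $|s|$ is
nonzero, because the sets $M_\gamma$ are disjoint. So the sum converges,
$D$ is bounded and linear for the supremum norm, and
\begin{equation}\label{error}
\|Dx-\one_{[t]}x\|\le2^{1-|t|}\|x\|.
\end{equation}

We check that $D$ maps the generators of $X(\Gamma')$ into $W$. It maps
a constant $u$ to $\one_{[t]}u$, and it annihilates (G2). If
$s\succeq t$, then $D(z^su)=z^su$ for $z\in Z_0$, and
\[ D(J_s\one_{L_\gamma})=(\one_{L_\gamma}-\one_{M_\gamma})^su_{|s|}\in W
   \qquad(\gamma\in\Gamma'). \]
If $s$ does not extend $t$, then a generator attached to $s$ is
constant on $[t]$ and the sum vanishes, so its image has the form
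$\one_{[t]}u$. Hence $D(X(\Gamma'))\subset W$.

The space $W$ is invariant under composition with $R$. So
$Tx=R\circ Dx$ defines an operator from $Y$ into $W\subset Y$. Since
$T(\one_{[t]}u)=\one_{[t]}Ru$, we have $\|T\|\ge1$. Define
$S\in\mathcal{L}(V)$ by $Sx=R\circ(\one_{[t]}x)$. Then
$\|\Id+\tau\theta S\|\le\max\{1,\|\Id+\tau\theta R\|\}$, so
$v(S)\le v(R)=n_\K$ by \eqref{lumer}. Let $x\in S_Y$ and
$x^*\in S_{Y^*}$ satisfy $x^*(x)=1$, and extend $x^*$ to $V$ without
increasing its norm. By \eqref{error},
\[ |x^*(Tx)|\le|x^*(Sx)|+\|Tx-Sx\|\le n_\K+2^{1-|t|}. \]
Therefore $n(Y)\le n_\K+2^{1-|t|}$. As $t$ is arbitrary and no space has
index below $n_\K$, we get $n(Y)=n_\K$.
\end{proof}

We can now answer the two questions from \cite{KMMP}.

\begin{theorem}\label{down}
There are a Banach space $X$ over $\K$ of density $\aleph_1$ and a
separable subspace $W$ of $X$ with the following properties.
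\begin{enumerate}
\item $n(X)=1$.
\item Every separable subspace $Y$ of $X$ containing $W$ has
$n(Y)=n_\K$, that is, $n(Y)=0$ in the real case and $n(Y)=1/e$ in the
complex case.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\kappa=\aleph_0$, $I=\N$, and an almost disjoint family
$\mathcal{A}$ of $\aleph_1$ infinite subsets of $\N$. Put
$X=X_{\mathcal{A}}$. Here $Z_0=c_0$ and $\Sigma$ is countable, so $W$ is
separable and $X$ has density $\aleph_1$. Since $\Gamma$ is uncountable
and $I$ is countable, Proposition~\ref{families}(b) applies, and
$n(X)=1$ by Proposition~\ref{main}(a).

A separable subspace $Y$ of $X$ lies in the closed span of countably
many generators, and hence in $X(\Gamma')$ for a countable set
$\Gamma'$. This set is free by Proposition~\ref{families}(a). If
$W\subset Y$, then $n(Y)=n_\K$ by Proposition~\ref{main}(b).
\end{proof}

\begin{corollary}
Being a spear operator is not separably determined. More precisely, for
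$X$ and $W$ as in Theorem~\ref{down}, the identity of $X$ is a spear,
but its restriction $Y_1\to Y_2$ is not a spear for any separable
subspaces $W\subset Y_1\subset Y_2\subset X$.
\end{corollary}
\begin{proof}
Since $n(Y_1)<1$, some $T\in\mathcal{L}(Y_1)$ satisfies
$\max_{\theta\in\T}\|\Id+\theta T\|<1+\|T\|$. These norms do not change
when the range space is enlarged to $Y_2$.
\end{proof}

For the last theorem we apply Proposition~\ref{main} to two families
which agree locally. Let $\kappa$ be regular and $I=\kappa^+$. A
{\bf ladder system} consists of an unbounded set $\Gamma\subset\kappa^+$
of ordinals of cofinality $\kappa$ and, for each $\delta\in\Gamma$, a
cofinal set $L_\delta\subset\delta$ of order type $\kappa$. Notice that
$L_\delta\cap\alpha$ is small when $\alpha<\delta$. In particular, a
ladder system is an almost disjoint family.

For $\alpha<\kappa^+$ let $\Sigma_\alpha$ be the set of finite sequences
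of ordinals less than $\alpha$, and put
$\Gamma_\alpha=\{\delta\in\Gamma:\delta\le\alpha\}$ and
$\Lambda_\alpha=\N\times\Sigma_\alpha\times\Gamma_\alpha$. Let
$X_\alpha$ be the closed span of the following generators: the
constants; the functions $z^su$ with $s\in\Sigma_\alpha$ and $z\in Z_0$
supported in $\alpha$; the functions $\one_{\{\lambda\}}$ with
$\lambda\in\Lambda_\alpha$; and the functions $J_s\one_{L_\delta}$ with
$s\in\Sigma_\alpha$ and $\delta\in\Gamma_\alpha$.

\begin{proposition}\label{projections}
Let $\mathcal{A}$ be a ladder system. For each $\alpha<\kappa^+$ there
is a norm-one projection $P_\alpha$ of $X_{\mathcal{A}}$ onto
$X_\alpha$ which fixes the constants, acts on $\Lambda$ as
multiplication by $\one_{\Lambda_\alpha}$, and satisfies
\[ P_\alpha\one_{\{\lambda\}}=\one_{\Lambda_\alpha}(\lambda)\one_{\{\lambda\}},
   \quad
   P_\alpha(z^su)=\one_{\Sigma_\alpha}(s)\,(z\one_\alpha)^su,\quad
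   P_\alpha J_sw=\one_{\Sigma_\alpha}(s)\,J_s(w\one_\alpha) \]
for $z\in Z_0$ and $w\in Z$. If $\alpha\le\beta$, then
$P_\alpha P_\beta=P_\beta P_\alpha=P_\alpha$. For each
$x\in X_{\mathcal{A}}$ and $x^*\in X_{\mathcal{A}}^*$ we have
$P_\alpha x=x$ and $P_\alpha^*x^*=x^*$ for all sufficiently large
$\alpha$.
\end{proposition}
\begin{proof}
Notice that $\one_{L_\delta}\one_\alpha$ equals $\one_{L_\delta}$ if
$\delta\le\alpha$ and belongs to $Z_0$ if $\delta>\alpha$. So the
formulas send generators into $X_\alpha$ and fix those which span
$X_\alpha$.

Let $x$ be a finite linear combination of generators, and let $y$ be
the corresponding combination of their prescribed images. Every element
of $Z$ has support of cardinality at most $\kappa$. Choose
$j\in\kappa^+\setminus\alpha$ outside the supports of the elements of
$Z$ involved in $x$, and different from all entries of the nodes
involved. Let $\rho:\Omega\to\Omega$ replace every entry which is at
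least $\alpha$ by $j$. Inspecting the generators, we find that
$y=x\circ\rho$ on $\Omega$ and $y=\one_{\Lambda_\alpha}x$ on $\Lambda$.
Hence $y$ depends only on $x$, and $\|y\|\le\|x\|$. This defines
$P_\alpha$, and the commutation relations follow from the formulas.
Each vector lies in the closed span of countably many generators, so it
is fixed by $P_\alpha$ for large $\alpha$.

If $P_\alpha^*x^*=x^*$, the same is true for all larger ordinals.
Suppose that it is true for no $\alpha$. Then for each $\alpha$ there is
a generator $x$ with $x^*(x-P_\alpha x)\ne0$. Normalizing
$x-P_\alpha x$, we get a unit vector $y_\alpha$ with
$P_\alpha y_\alpha=0$ and $x^*(y_\alpha)\ne0$. It has one of the forms
$z^su$, $J_sw$ or $\one_{\{\lambda\}}$. Since $\kappa^+$ has
uncountable cofinality, there are $\epsilon>0$, $k\in\N$ and an
unbounded set of ordinals $\alpha$ for which
$|x^*(y_\alpha)|>\epsilon$ and either $|s|=k$ or $y_\alpha$ is of the
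third form. In this set choose $\alpha_1<\alpha_2<\cdots$ so that
$y_{\alpha_m}\in X_{\alpha_{m+1}}$. Then $y_{\alpha_m}(\sigma)\ne0$
implies
$\sigma|(k+1)\in\Sigma_{\alpha_{m+1}}\setminus\Sigma_{\alpha_m}$, and
$y_{\alpha_m}(\lambda)\ne0$ implies
$\lambda\in\Lambda_{\alpha_{m+1}}\setminus\Lambda_{\alpha_m}$. So these
unit vectors have disjoint supports, and
$\sum_m|x^*(y_{\alpha_m})|\le\|x^*\|$. This is a contradiction.
\end{proof}

\begin{theorem}\label{pair}
For every infinite cardinal $\kappa$ there are $\kappa$-equivalent
Banach spaces $X$ and $Y$ over $\K$ with $n(X)=1$ and $n(Y)=n_\K$.
\end{theorem}
\begin{proof}
Enlarging $\kappa$, we may assume that it is regular. Let
$\mathcal{A}=(L_\delta)_{\delta\in\Gamma}$ be a ladder system on the
set $\Gamma$ of all ordinals of cofinality $\kappa$ below $\kappa^+$.
This set is stationary. By Fodor's lemma \cite[Chapter~8]{J}, every
choice $i_\delta\in L_\delta\subset\delta$ is constant on a stationary
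set. Hence $X=X_{\mathcal{A}}$ has index 1, by
Propositions~\ref{families}(b) and~\ref{main}(a). Let
$\tilde{\mathcal{A}}=(\tilde L_\delta)_{\delta\in\tilde\Gamma}$ be the
ladder system which assigns the interval
$[\kappa\cdot\xi,\kappa\cdot(\xi+1))$ to the ordinal
$\kappa\cdot(\xi+1)$, for $\xi<\kappa^+$. Its members are disjoint, so
$Y=X_{\tilde{\mathcal{A}}}$ has index $n_\K$ by
Proposition~\ref{main}(b). Let $P_\alpha:X\to X_\alpha$ and
$Q_\beta:Y\to Y_\beta$ be the projections of
Proposition~\ref{projections}.

A \emph{link} consists of ordinals $\alpha,\beta<\kappa^+$, a bijection
$\pi:\alpha\to\beta$, and a bijection $\delta\mapsto\tilde\delta$ from
$\Gamma_\alpha$ onto $\tilde\Gamma_\beta$ such that every
$\pi(L_\delta)\triangle\tilde L_{\tilde\delta}$ is small. There is a
trivial link with $\alpha=\beta=0$. Given a link, extend $\pi$ to a
permutation of $\kappa^+$, and extend $\delta\mapsto\tilde\delta$ to a
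bijection of $\Gamma$ onto $\tilde\Gamma$. Relabelling the points of
$\Omega$ and $\Lambda$ gives an isometry between the two ambient spaces
$V$. Its restriction $H$ to $X_\alpha$ fixes the constants and acts on
the other generators of $X_\alpha$ by
\[ z^su\mapsto(z\circ\pi^{-1})^{\pi s}u,\qquad
   \one_{\{(n,s,\delta)\}}\mapsto\one_{\{(n,\pi s,\tilde\delta)\}},\qquad
   J_s\one_{L_\delta}\mapsto J_{\pi s}\one_{\pi(L_\delta)}. \]
The function $\one_{\pi(L_\delta)}-\one_{\tilde L_{\tilde\delta}}$
belongs to $Z_0$ and is supported in $\beta$. So $H$ maps $X_\alpha$
into $Y_\beta$, and by symmetry onto $Y_\beta$. Let $\mathcal{H}$ be the
family of all triples $(P_\alpha,Q_\beta,H)$ obtained from links.

Fix a link and at most $\kappa$ vectors and functionals. By
Proposition~\ref{projections} and the regularity of $\kappa^+$, there
are $\alpha_1>\alpha$ and $\beta_1>\beta$ such that these elements are
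fixed by $P_{\alpha_1}$, $Q_{\beta_1}$ or their adjoints, as
appropriate. We may also arrange that
$\Gamma_{\alpha_1}\setminus\Gamma_\alpha$ and
$\tilde\Gamma_{\beta_1}\setminus\tilde\Gamma_\beta$ both have
cardinality $\kappa$. By Proposition~\ref{families}(a), the set
$\alpha_1\setminus\alpha$ has a partition into sets $M_\delta$,
$\delta\in\Gamma_{\alpha_1}\setminus\Gamma_\alpha$, with
$M_\delta\triangle L_\delta$ small. The set $\beta_1\setminus\beta$ has
a corresponding partition for $\tilde{\mathcal{A}}$. Each partition has
$\kappa$ pieces, all of cardinality $\kappa$. Match the pieces by a
bijection, and map each piece bijectively onto its partner. This extends
the given link to a link at $(\alpha_1,\beta_1)$.

The new isometry $H_1$ extends $H$. The extended bijections map $\alpha$
onto $\beta$ and $\Gamma_\alpha$ onto $\tilde\Gamma_\beta$. So the
formulas of Proposition~\ref{projections} give
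$H_1P_\alpha=Q_\beta H_1$ on the generators of $X_{\alpha_1}$, and hence
on $X_{\alpha_1}$. Thus $\mathcal{H}$ satisfies
Definition~\ref{equiv}.
\end{proof}

Theorem~\ref{pair} also bears on Problem~11 of \cite{KMP}, which asks
for a description of numerical index 1 without operators. By a
{\bf $\kappa$-condition} we mean a statement built from relations of the
forms
\[ \Bigl\|\sum a_jx_j\Bigr\|\le r,\qquad
   \Bigl\|\sum a_jx_j^*\Bigr\|\le r,\qquad x^*(x)=a, \]
with finite sums and fixed scalars. The permitted operations are
negation, conjunction of any set of statements, and quantification over
families of at most $\kappa$ vectors or functionals. At most $\kappa$
variables may be free at each stage. Quantifiers over scalars are
conjunctions or disjunctions. For example, lushness is an
$\aleph_0$-condition, and so is the statement that $|x^*(x)|=1$ for all
denting points $x$ of $B_X$ and all extreme points $x^*$ of $B_{X^*}$.

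\begin{corollary}
For no cardinal $\kappa$ is there a $\kappa$-condition which holds
exactly in the Banach spaces over $\K$ with numerical index 1.
\end{corollary}
\begin{proof}
Take $X$, $Y$ and $\mathcal{H}$ from Theorem~\ref{pair}. For
$(P,Q,H)\in\mathcal{H}$, the map $x^*\mapsto x^*H^{-1}Q$ is a linear
isometry of $P^*X^*$ onto $Q^*Y^*$. Together with $H$, it preserves the
duality between vectors and functionals. If $(P_1,Q_1,H_1)$ is as in
Definition~\ref{equiv} and $x^*\in P^*X^*$, then
\[ x^*H_1^{-1}Q_1=x^*PH_1^{-1}Q_1=x^*H_1^{-1}QQ_1=x^*H^{-1}Q. \]
So both maps extend when we pass to the larger triple.

We claim that these maps preserve the truth of every $\kappa$-condition
with parameters in $PX$ and $P^*X^*$. Argue by induction on its
construction, simultaneously for all triples in $\mathcal{H}$. The basic
relations, negation and conjunction are immediate. For an existential
quantifier, pass to a larger triple which fixes the at most $\kappa$
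witnesses, whether they belong to $X$, $X^*$, $Y$ or $Y^*$. Then use the
induction hypothesis to transfer them to the other side. It follows that
$X$ and $Y$ satisfy the same $\kappa$-conditions without free
variables, although $n(X)=1>n(Y)$.
\end{proof}

The corollary does not cover conditions which quantify over $X^{**}$,
or over $\mathcal{L}(X)^*$ as in the characterization in \cite{PRS}.

\begin{thebibliography}{99}

\bibitem{AKMMS} A.~Avil\'es, V.~Kadets, M.~Mart\'in, J.~Mer\'i and
V.~Shepelska, \emph{Slicely countably determined Banach spaces}, Trans.
Amer. Math. Soc. \textbf{362} (2010), 4871--4900.

\bibitem{BD} F.~F.~Bonsall and J.~Duncan, \emph{Numerical ranges of
operators on normed spaces and of elements of normed algebras}, London
Math. Soc. Lecture Note Ser. 2, Cambridge Univ. Press, 1971.

\bibitem{BKMM} K.~Boyko, V.~Kadets, M.~Mart\'in and J.~Mer\'i,
\emph{Properties of lush spaces and applications to Banach spaces with
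numerical index 1}, Studia Math. \textbf{190} (2009), 117--133.

\bibitem{BKMW} K.~Boyko, V.~Kadets, M.~Mart\'in and D.~Werner,
\emph{Numerical index of Banach spaces and duality}, Math. Proc.
Cambridge Philos. Soc. \textbf{142} (2007), 93--102.

\bibitem{DMPW} J.~Duncan, C.~McGregor, J.~Pryce and A.~White, \emph{The
numerical index of a normed space}, J. London Math. Soc. (2) \textbf{2}
(1970), 481--488.

\bibitem{EM} P.~C.~Eklof and A.~H.~Mekler, \emph{Almost free modules:
set-theoretic methods}, revised ed., North-Holland, 2002.

\bibitem{G} B.~W.~Glickfeld, \emph{On an inequality of Banach algebra
geometry and semi-inner product space theory}, Illinois J. Math.
\textbf{14} (1970), 76--81.

\bibitem{J} T.~Jech, \emph{Set theory}, third millennium ed., Springer,
2003.

\bibitem{JL} W.~B.~Johnson and J.~Lindenstrauss, \emph{Some remarks on
weakly compactly generated Banach spaces}, Israel J. Math. \textbf{17}
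(1974), 219--230.

\bibitem{KMMP} V.~Kadets, M.~Mart\'in, J.~Mer\'i and A.~P\'erez,
\emph{Spear operators between Banach spaces}, Lecture Notes in Math.
2205, Springer, 2018. Section numbers refer to arXiv:1701.02977.

\bibitem{KMMS} V.~Kadets, M.~Mart\'in, J.~Mer\'i and V.~Shepelska,
\emph{Lushness, numerical index one and duality}, J. Math. Anal. Appl.
\textbf{357} (2009), 15--24.

\bibitem{KMP} V.~Kadets, M.~Mart\'in and R.~Pay\'a, \emph{Recent
progress and open questions on the numerical index of Banach spaces},
Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{100}
(2006), 155--182.

\bibitem{MO} M.~Mart\'in and T.~Oikhberg, \emph{An alternative Daugavet
property}, J. Math. Anal. Appl. \textbf{294} (2004), 158--180.

\bibitem{MP} M.~Mart\'in and R.~Pay\'a, \emph{Numerical index of
vector-valued function spaces}, Studia Math. \textbf{142} (2000),
269--280.

\bibitem{PRS} S.~Pal, S.~Roy and D.~Sain, \emph{A characterization of
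Banach spaces with numerical index one}, preprint (2026),
arXiv:2604.03690.

\bibitem{P} R.~Pol, \emph{A function space $C(X)$ which is weakly
Lindel\"of but not weakly compactly generated}, Studia Math.
\textbf{64} (1979), 279--285.

\bibitem{R} H.~P.~Rosenthal, \emph{On relatively disjoint families of
measures, with some applications to Banach space theory}, Studia Math.
\textbf{37} (1970), 13--36.

\bibitem{WW} L.~Weis and D.~Werner, \emph{The Daugavet equation for
operators not fixing a copy of $C[0,1]$}, J. Operator Theory
\textbf{39} (1998), 89--98.

\bibitem{Wh} R.~Whitley, \emph{Projecting $m$ onto $c_0$}, Amer. Math.
Monthly \textbf{73} (1966), 285--286.

\end{thebibliography}

\end{document}
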